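# Spin-2 dark matter mediators with non-universal couplings at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive LHC limits on a spin-2 dark matter mediator without assuming that it couples universally to the standard model. We write the tree-level squared amplitudes for monojet production from quarks as sums of three squares, one of which depends only on the difference between the quark and gluon couplings. This bounds the signal from below by an explicit multiple of the $Z(\to\nu\bar\nu)$+jet background, for any parton distributions. At leading order, ATLAS Run-II data then give

$$\Lambda/|g_q-g_g|\gtrsim 2400~{\rm TeV}\times\sqrt{B_{\rm inv}}\,(100~{\rm GeV}/m_Y)^2,$$

up to a mass correction of at most 7% for $m_Y\le500$ GeV. For a light mediator with order-one non-universality and a large invisible branching ratio $B_{\rm inv}$, this exceeds the resonance limits by up to an order of magnitude at 100 GeV. A third of the limit survives if only partonic energies below 3 TeV are used. We also show that universal monojet limits carry over to arbitrary quark couplings, and we constrain photophobic mediators with monophoton data.

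## 1 Introduction

Dark matter (DM) searches at the LHC are commonly interpreted in simplified models with a single mediator. A spin-2 mediator appears in gravity-mediated DM [1], and its LHC constraints were worked out by Kraml, Laa, Mawatari and Yamashita [2]. For a universal coupling $g_{\rm SM}/\Lambda$ to the standard model (SM), they found that diphoton searches require $\Lambda/g_{\rm SM}\gtrsim100$ TeV below 1 TeV in mass. Missing-energy searches reached 10–20 TeV for equal DM and SM couplings, and could compete only if the photon and lepton modes were suppressed. They kept the quark and gluon couplings equal and left photophobic mediators for future work.

Later studies have added Run-II resonance data [3,4], monojet limits for universal couplings [5], and photon-based probes [6,7]. For a 300 GeV mediator that couples to gluons but not to light quarks, Ref. [3] finds that diboson and diphoton searches are more sensitive than monojet searches.

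Unequal quark and gluon couplings make the squared amplitudes grow as $\hat s^3/m_Y^4$. This was found by Artoisenet et al. [8], who gave the unpolarised squared matrix element. Das et al. [9] traced the growth to the longitudinal mode, and it has been used to set unitarity bounds [10,11].

In this article we turn the growth into an experimental limit. We isolate it as an exact positive term, which no choice of the other couplings can cancel, and normalise it to the background of the search itself. To our knowledge this decomposition, the resulting inequalities and the limits are new. No event simulation is used.

Section 2 defines the model, and Section 3 gives the decay rates and the bounds on production. Section 4 confronts these with data, and Section 5 summarises. Two derivations are given in the Appendix.

## 2 Model

As in Ref. [2], the mediator $Y_2$, of mass $m\equiv m_Y$, couples to the energy–momentum tensors of the SM fields and of the DM particle $X$:

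$$
\mathcal L=-Y_2^{\mu\nu}\sum_i\lambda_i\,T^i_{\mu\nu},\qquad \lambda_i=\frac{g_i}{\Lambda},\qquad i=q,\ell,g,W,B,H,X. \tag{1}
$$

All the $g_i$ are real and independent. The five light quarks are massless and share one coupling $g_q$, unless stated otherwise. We define

$$
\delta=\lambda_g-\lambda_q,\qquad \lambda_\gamma=c_W^2\lambda_B+s_W^2\lambda_W,\qquad \lambda_{Z\gamma}=s_Wc_W(\lambda_W-\lambda_B). \tag{2}
$$

Non-universal couplings run [8,9], and we define them at the scale of the hard process, about 1 TeV. The case $\delta\ne0$ is well motivated: the bulk benchmark of gravity-mediated DM has $g_q\ll g_g$ [3].

## 3 Phenomenology at the LHC

### 3.1 Decay of the spin-2 mediator

The partial widths are known [2,9]. For light decay products, in units of $m^3/(80\pi\Lambda^2)$, they are:

| $gg$ | $\gamma\gamma$ | $q\bar q$ | $\ell^+\ell^-$ | $\nu\bar\nu$ | scalar DM | Dirac DM | vector DM |
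|---|---|---|---|---|---|---|---|
| $8g_g^2$ | $g_\gamma^2$ | $\frac32g_q^2$ | $\frac12g_\ell^2$ | $\frac14g_\ell^2$ | $\frac1{12}g_X^2$ | $\frac12g_X^2$ | $\frac{13}{12}g_X^2$ |

The fermion entries are per flavour. We assume a narrow mediator. The dark sector then enters only through the invisible branching ratio $B_{\rm inv}$, which includes decays to neutrinos.

### 3.2 Production of the spin-2 mediator

**The squared amplitude.** Consider a quark, an antiquark and a gluon with outgoing momenta $p_1,p_2,p_3$, together with the mediator. Let $s=2p_1\cdot p_2$, $t=2p_1\cdot p_3$ and $u=2p_2\cdot p_3$, so that $s+t+u=m^2$. The physical channels are:

- $q\bar q\to Y_2g$, with $(s,t,u)=(\hat s,\hat t,\hat u)$;
- $qg\to Y_2q$ and its conjugate, with $(s,t,u)=(\hat t,\hat s,\hat u)$.

In both cases $p_T^2=\hat t\hat u/\hat s$.

We fix the quark chirality, remove the colour matrix, and sum over the gluon and mediator spins. Appendix A.1 shows that

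$$
|\mathcal M|^2=g_s^2\,(W_2+W_1+W_0)+(t\leftrightarrow u), \tag{3}
$$

$$
W_2=\frac{2(\lambda_qs+\lambda_gt)^2}{|s|},\qquad
W_1=\frac{[\lambda_qm^2(s+t)+2\delta\,tu]^2}{2m^2|tu|},\qquad
W_0=\frac{\delta^2|s|u^2}{3m^4}. \tag{4}
$$

These expressions are exact in $m$. The index of $W_j$ is the magnitude of the mediator's spin projection, in its rest frame, along the fermion whose outgoing helicity is opposite to the gluon's.

For $\delta=0$, Eq. (3) becomes

$$
|\mathcal M|^2=g_s^2\lambda_g^2\,\frac{[(m^2-t)^2+(m^2-u)^2]\,|m^2s+4tu|}{2|stu|},
$$

which reproduces the graviton cross sections of Ref. [12]. Universal couplings never populate the $j=0$ state, so the non-universal part has nothing to interfere with there. Hence, for all couplings,

$$
|\mathcal M|^2\ \ge\ g_s^2\,\delta^2\,\frac{|s|(t^2+u^2)}{3m^4}. \tag{5}
$$

**Comparison with universal couplings.** At fixed gluon coupling, no choice of quark couplings reduces the rate much when $p_T\gg m$. Point by point in phase space,

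$$
d\sigma(\lambda_q,\lambda_g)\ \ge\ \frac{d\sigma(\lambda_g,\lambda_g)}{F},\qquad
F=\Big(1+\frac{m^2}{4p_T^2}\Big)\Big(1+\frac{3m^4}{2p_T^4}\Big). \tag{6}
$$

To prove this, drop $W_1$ and write $\lambda_qs+\lambda_gt=\lambda_g(s+t)-\delta s$. With $\beta=(t^2+u^2)/(12m^4)$,

$$
\frac{|\mathcal M|^2}{g_s^2}\ge\frac2{|s|}\Big\{[\lambda_g(s+t)-\delta s]^2+\beta(\delta s)^2\Big\}+(t\leftrightarrow u).
$$

Minimising over $\delta$, the braces are at least $\lambda_g^2(s+t)^2/(1+1/\beta)$. In both channels $t^2+u^2\ge8p_T^4$, so $1/\beta\le3m^4/(2p_T^4)$. For universal couplings $W_1/W_2=m^2|s|/(4|tu|)\le m^2/(4p_T^2)$. These two estimates give the two factors of $F$.

The remaining channel, $gg\to Y_2g$, depends on $\lambda_g$ alone. The argument applies to each flavour and chirality separately, so their couplings may all differ.

**Comparison with $Z$+jet production.** The standard $Z$+jet matrix element, with the same colour matrix removed, is

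$$
|\mathcal M_Z|^2=4g_s^2c_\chi^2\,\frac{t^2+u^2+2m_Z^2s}{|tu|},\qquad c_\chi=\frac{e}{s_Wc_W}\,(T^3_\chi-Qs_W^2). \tag{7}
$$

Here $\chi=L,R$ is the chirality. The average $c_q^2=(c_L^2+c_R^2)/2$ equals 0.039 for up-type quarks and is just below $c^2\equiv0.051$ for down-type quarks.

We pair each $Z$+jet event with the $Y_2$+jet event that has the same incoming partons and the same jet direction. We evaluate $\alpha_s$ and the parton distributions at a common scale, so that they cancel in the ratio of the two weights.

Let $\hat t,\hat u,p_T$ refer to the $Z$ event. In the $Y_2$ event these quantities, and the two-body phase space, are multiplied by

$$
\rho=\frac{\hat s-m^2}{\hat s-m_Z^2}.
$$

Dividing Eq. (5) by Eq. (7) and using $\hat s\hat t\hat u=\hat s^2p_T^2$ gives

$$
\frac{d\hat\sigma_Y}{d\hat\sigma_Z}\ge\frac{\delta^2\hat s^2p_T^2}{12c_q^2m^4}\,h, \tag{8}
$$

$$
h_{q\bar q}=\frac{\rho^3(\hat t^2+\hat u^2)}{\hat t^2+\hat u^2+2m_Z^2\hat s},\qquad
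h_{qg}=\frac{\rho^2(\hat s^2+\rho^2\hat u^2)}{\hat s^2+\hat u^2+2m_Z^2\hat t}.
$$

Set $\bar\rho=\min(1,\rho)$ and $m_T^2=p_T^2+m_Z^2$. Three estimates complete the argument.

1. Since $\hat t^2+\hat u^2\ge2\hat sp_T^2$, we have $h_{q\bar q}\ge\bar\rho^3p_T^2/m_T^2$.
2. Since $\hat t<0$ and $|\hat u|<\hat s$, we have $h_{qg}\ge\bar\rho^2(1+\bar\rho^2)/2\ge\bar\rho^3$.
3. Since $\hat s\ge(p_T+m_T)^2$, we have $\hat s^2\ge16p_T^2m_T^2$ and $\hat s-m_Z^2\ge4p_T^2$.

Thus $\hat s^2p_T^2h\ge16\bar\rho^3p_T^6$ in both channels. For $p_T>P$ we also have

$$
\bar\rho\ \ge\ \rho_P\equiv\min\Big\{1,\ 1-\frac{m^2-m_Z^2}{4P^2}\Big\}.
$$

Provided $\rho_P>0$, integration over the $Z$ events gives our main inequality:

$$
\boxed{\ \sigma_{Y_2j}(p_T>\rho_PP)\ \ge\ \frac43\,\frac{(g_q-g_g)^2}{\Lambda^2}\,\frac{\rho_P^3P^6}{c^2m^4}\ \sigma_{Zj}(p_T>P)\ } \tag{9}
$$

It holds at leading order (LO) for any non-negative parton distributions. It also holds with any common cut on the jet rapidity or on $\hat s$, because the pairing preserves both.

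The coefficient cannot be raised without information on the parton distributions. For $m,m_Z\ll P$, equality is approached by a down-quark luminosity concentrated at threshold. Realistic luminosities extend well above threshold, so Eq. (9) is conservative.

**Monophoton production.** The amplitude for $q\bar q\to Y_2\gamma$ follows by replacing $g_s\to eQ$ and $\lambda_g\to\lambda_\gamma$, and adding an $s$-channel $Z$ diagram. That diagram differs from the $s$-channel photon diagram only in its couplings and propagator. Equation (5) therefore holds with $g_s\delta$ replaced by

$$
d_\chi=eQ(\lambda_\gamma-\lambda_q)+c_\chi\lambda_{Z\gamma}\frac{\hat s}{\hat s-m_Z^2}.
$$

Minimising over $\lambda_{Z\gamma}$ gives

$$
d_L^2+d_R^2\ \ge\ e^2Q^2(\lambda_\gamma-\lambda_q)^2\,\frac{(c_L-c_R)^2}{c_L^2+c_R^2}.
$$

The $Z\gamma$ matrix element is Eq. (7) with $g_s\to eQ$. Hence Eq. (9) also relates $Y_2\gamma$ to $Z\gamma$ production, for arbitrary $g_W$ and $g_B$, after the replacements

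$$
g_g\to g_\gamma,\qquad c^2\to\max_q\frac{(c_L^2+c_R^2)^2}{(c_L-c_R)^2}=0.075. \tag{10}
$$

## 4 Constraints from current LHC data

### 4.1 Searches with missing energy

Let $N_Z$ be the $Z\to\nu\bar\nu$ yield with missing transverse momentum above $P$. Let $S^{95}$ be the 95% CL limit on the number of signal events in an inclusive region whose threshold is at most $\rho_PP$. With $B_{\nu\nu}=B(Z\to\nu\bar\nu)=0.20$, Eq. (9) gives

$$
\frac{\Lambda}{|g_q-g_g|}\ \ge\ \frac{P^3}{m^2}\left[\frac{4\kappa\,\rho_P^3\,B_{\rm inv}\,N_Z}{3c^2B_{\nu\nu}\,S^{95}}\right]^{1/2}. \tag{11}
$$

Here $\kappa$ is the ratio, signal over background, of the factors that convert LO parton-level rates into selected events. The paired events have the same incoming partons, the same colour structure and nearly the same visible kinematics, so we set $\kappa=1$. This is the approximation made in passing from the inequality to the numerical limits, which scale as $\sqrt\kappa$.

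**Monojet.** We use the ATLAS search with 139 fb$^{-1}$ [13]. Its inclusive regions IM8, IM9, IM11 and IM12 have thresholds of 800, 900, 1100 and 1200 GeV. The inputs are:

- total SM yields of about 1560 in IM9 and 223 in IM12;
- $S^{95}\simeq298$, 73 and 40 in IM8, IM11 and IM12, corresponding to 2.1, 0.5 and 0.3 fb.

The main background is $Z\to\nu\bar\nu$+jets, and we assume that it makes up at least half of the total.

We take $P=1200$ GeV and $N_Z=110$. For $m\le690$ GeV we have $\rho_PP>1100$ GeV, so IM11 applies:

$$
\frac{\Lambda}{|g_q-g_g|}\gtrsim2400~{\rm TeV}\times\rho_P^{3/2}\sqrt{B_{\rm inv}}\,\Big(\frac{100~{\rm GeV}}{m}\Big)^2. \tag{12}
$$

For $m\le m_Z$ we have $\rho_P=1$. Then IM12 applies, and the coefficient becomes 3200 TeV.

Equation (12) constrains a difference of couplings, and Eq. (6) constrains the remaining direction. Any LO monojet limit on $\Lambda/(g_{\rm SM}\sqrt{B_{\rm inv}})$ derived for universal couplings holds for $\Lambda/(|g_g|\sqrt{B_{\rm inv}})$ after division by $\sqrt F$, whatever the quark couplings. For $p_T>1200$ GeV and $m\le500$ GeV, $\sqrt F<1.05$.

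**Range of validity.** An amplitude that grows with energy must eventually be modified by new states. We therefore also give a limit that discards all signal with $\sqrt{\hat s}>3$ TeV. Appendix A.2 proves, again for any parton distributions, that

$$
\sigma_{Zj}(p_T>900~{\rm GeV},\ \sqrt{\hat s}>3~{\rm TeV})\le2.2\ \sigma_{Zj}(p_T>1200~{\rm GeV}). \tag{13}
$$

We count only half of the IM9 background as $Z$+jet, but all of the IM12 background. At least $780-2.2\times223\simeq289$ events with $p_T>900$ GeV then have $\sqrt{\hat s}<3$ TeV. With $P=900$ GeV and IM8, which applies for $m\le600$ GeV,

$$
\frac{\Lambda}{|g_q-g_g|}\gtrsim820~{\rm TeV}\times\rho_P^{3/2}\sqrt{B_{\rm inv}}\,\Big(\frac{100~{\rm GeV}}{m}\Big)^2. \tag{14}
$$

This limit lies well inside the perturbative regime. For one flavour and chirality, $W_0$ corresponds at high energy to the colour-octet partial wave

$$
|a_1|=\frac{g_s|\delta|\,\hat s^{3/2}}{48\sqrt6\,\pi m^2}.
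$$

At the boundary of Eq. (14), with $B_{\rm inv}=1$, this is about 0.01 at 3 TeV. The data thus constrain $\delta$ about 50 times more strongly than the condition $|a_1|<1/2$ at that energy.

Equation (14) does require the Lagrangian (1) to describe these amplitudes up to 3 TeV. It does not apply to completions in which lighter coloured states cancel the growth.

**Monophoton.** ATLAS [14] finds a $Z(\to\nu\bar\nu)\gamma$ yield of $306\pm40$ above $P=375$ GeV. We round its limits up to $S^{95}=75$ above 375 GeV and $S^{95}=140$ above 300 GeV. For $m\le m_Z$, Eqs. (10) and (11) give

$$
\frac{\Lambda}{|g_q-g_\gamma|}\gtrsim100~{\rm TeV}\times\sqrt{B_{\rm inv}}\,\Big(\frac{100~{\rm GeV}}{m}\Big)^2. \tag{15}
$$

For $m_Z<m\le340$ GeV the coefficient is $73\,\rho_P^{3/2}$ TeV.

This applies to the photophobic case $g_\gamma=0$, $g_q=g_g$, for any lepton coupling. Below the $Z$ mass, switching off the diphoton decay therefore leaves a limit on $\Lambda/|g_q|$ above $100\sqrt{B_{\rm inv}}$ TeV.

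**Table 1.** Lower limits in TeV at LO, rounded down. Each entry is to be multiplied by $\sqrt{B_{\rm inv}}$.

| $m_Y$ [GeV] | 50 | 100 | 200 | 300 | 500 |
|---|---|---|---|---|---|
| $\Lambda/\lvert g_q-g_g\rvert$ | 13000 | 2400 | 600 | 260 | 90 |
| the same, using only $\sqrt{\hat s}<3$ TeV | 3200 | 820 | 200 | 87 | 29 |
| $\Lambda/\lvert g_q-g_\gamma\rvert$ | 400 | 73 | 16 | 6 | – |

### 4.2 Resonance searches

Run-II data have raised the resonance limit of Ref. [2] to a few hundred TeV. At $m=300$ GeV, Ref. [3] quotes $\sigma=4405~{\rm pb}\times(g_{\rm SM}\,{\rm TeV}/\Lambda)^2$ and a dilepton limit of 2 fb. With a branching ratio of 4.4%, this gives $\Lambda/g_{\rm SM}\gtrsim310$ TeV.

For $|g_q-g_g|\simeq|g_g|$ and $B_{\rm inv}\simeq1$, Eq. (12) exceeds 100 TeV up to $m\simeq470$ GeV and 300 TeV up to $m\simeq280$ GeV. A large $B_{\rm inv}$ also weakens the resonance limits, by a factor $\sqrt{1-B_{\rm inv}}$ approximately. Two examples make the comparison at fixed couplings.

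**Unsuppressed photon and lepton modes.** Take $m=100$ GeV, light Dirac DM, $g_q=0$, and all other couplings equal to one. The widths of Section 3.1 give $B_{\rm inv}=10.6\%$ and $B_{\gamma\gamma}=8.5\%$.

Production is dominated by gluon fusion, so the diphoton limit rises by only about 25% from its universal value, for which $B_{\gamma\gamma}=5.3\%$. Equation (12) instead gives $\Lambda\gtrsim780$ TeV. The ordering of the searches found in Ref. [2] is thus reversed once $g_q=g_g$ is relaxed, even without a large DM coupling.

**The bulk benchmark of Ref. [3].** Here $m=300$ GeV and $g_X\simeq g_H\gg g_g\gg g_q$. The quoted gluon-fusion cross section is $4290~{\rm pb}\times(g_g\,{\rm TeV}/\Lambda)^2$ and the quoted diboson limit is 400 fb. Together they give $\Lambda/g_g\gtrsim104\sqrt{B_{VV}}$ TeV.

Our limit is $260\sqrt{B_{\rm inv}}$ TeV, which is stronger whenever $B_{\rm inv}>0.16\,B_{VV}$. For $g_X=g_H$, the $WW+ZZ$ width [9] is $0.47g_H^2$ in the units of Section 3.1. For light DM we find the following limits on $\Lambda/g_g$:

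| DM | $B_{\rm inv}$ | $B_{VV}$ | diboson | monojet, Eq. (12) |
|---|---|---|---|---|
| scalar | 0.15 | 0.83 | 95 TeV | 99 TeV |
| Dirac | 0.51 | 0.48 | 72 TeV | 185 TeV |
| vector | 0.69 | 0.30 | 57 TeV | 215 TeV |

With the 3 TeV restriction, the monojet entries fall by a factor of three. They then remain comparable to the diboson limits for Dirac and vector DM. At lower masses both monojet limits grow as $1/m^2$.

## 5 Summary

We extended the LHC constraints on a spin-2 DM mediator to non-universal couplings. The exact decomposition (3)–(4) leads to two LO inequalities that do not depend on the parton distributions. Equation (6) transfers universal monojet limits to arbitrary quark couplings. Equation (9) bounds the signal from below by the $Z$+jet rate.

For a 100 GeV mediator, ATLAS data require $\Lambda/|g_q-g_g|\gtrsim2400\sqrt{B_{\rm inv}}$ TeV, or $820\sqrt{B_{\rm inv}}$ TeV using only partonic energies below 3 TeV. The corresponding scales are about 100 TeV in Ref. [2] and a few hundred TeV for Run-II resonance searches. Monojet searches can therefore give the leading constraint on a light non-universal mediator even when its photon and lepton decays are unsuppressed. Monophoton searches constrain light photophobic mediators in the same way.

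For exactly universal couplings we do not improve the existing limits. Above roughly 300–500 GeV, resonance searches remain stronger when their channels are open. The numerical limits assume $\kappa=1$ and the stated $Z$ fraction of the background. A full recast would test both assumptions and recover the signal that our inequalities discard.

## Appendix A: Supplemental derivations

### A.1 Helicity amplitudes

We use the spinor conventions of Ref. [15], with $\langle ij\rangle[ji]=2p_i\cdot p_j$, and helicities $1^-,2^+,3^+$. Let $k=-p_1-p_2-p_3$ be the mediator momentum. Following the chiral description of massive particles [16], we take its polarisation tensor to be $\epsilon^\mu\epsilon^\nu$, with

$$
\epsilon^\mu=\tfrac12\langle\xi|\gamma^\mu|\eta],\qquad |\eta]={\not}k\,|\xi\rangle .
$$

This vector is null and orthogonal to $k$. As $\xi$ varies, the tensors span all five spin states. Trace and divergence terms drop out of Eq. (1), leaving

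$$
-\lambda_q\,\bar q\,{\not}\epsilon\,(i\epsilon\cdot D)\,q+\lambda_g\,(\epsilon^\mu G_{\mu\rho})(\epsilon_\nu G^{\nu\rho}),\qquad iD=i\partial+g_sA .
$$

Let $a$ be the gluon polarisation, $J^\mu=\langle1|\gamma^\mu|2]$ and $f^\mu=(\epsilon\cdot p_3)a^\mu-(\epsilon\cdot a)p_3^\mu$. Emission from the quark, the antiquark, the contact vertex and the gluon gives

$$
\begin{aligned}
\frac{\mathcal M}{g_s}={}&-\lambda_q\Big\{\frac{\epsilon\cdot p_1}{u}\langle1|{\not}\epsilon\,({\not}p_2+{\not}p_3)\,{\not}a|2]
+\frac{\epsilon\cdot p_2}{t}\langle1|{\not}a\,({\not}p_1+{\not}p_3)\,{\not}\epsilon|2]+(\epsilon\cdot a)(\epsilon\cdot J)\Big\}\\
&+\frac{2\lambda_g}{s}\Big\{(\epsilon\cdot p_3)(f\cdot J)+(\epsilon\cdot J)\,f\cdot(p_1+p_2)\Big\}.
\end{aligned} \tag{16}
$$

Define $x_i=\langle i\xi\rangle$ and $y_i=[i\eta]$. Momentum conservation implies

$$
y_i=\sum_j[ji]\,x_j,\qquad \sum_j\langle ij\rangle\,y_j=-m^2x_i. \tag{17}
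$$

Choose $a^\mu=\langle1|\gamma^\mu|3]/(\sqrt2\langle13\rangle)$, so that the second term of Eq. (16) vanishes. The Fierz and Schouten identities give

$$
\epsilon\cdot p_i=-\frac{x_iy_i}{2},\qquad \epsilon\cdot J=-x_1y_2,\qquad \epsilon\cdot a=-\frac{x_1y_3}{\sqrt2\langle13\rangle},\qquad f^\mu=\frac{y_3\langle\xi|\gamma^\mu|3]}{2\sqrt2},
$$

$$
f\cdot J=-\frac{x_1y_3[23]}{\sqrt2},\qquad f\cdot(p_1+p_2)=-\frac{y_3^2}{2\sqrt2},\qquad
\langle1|{\not}\epsilon\,({\not}p_2+{\not}p_3)\,{\not}a|2]=-\frac{\sqrt2\,m^2x_1^2[32]}{\langle13\rangle}.
$$

Using $y_2+[23]x_3=[12]x_1$ in the gluon term, we obtain

$$
\mathcal M=-\frac{g_s}{\sqrt2}\,x_1^2\left[\lambda_q\frac{m^2x_1y_1+\langle23\rangle y_2y_3}{\langle13\rangle\langle23\rangle}+\lambda_g\frac{y_3^2}{\langle12\rangle}\right].
$$

Now write $\lambda_g=\lambda_q+\delta$. Over the common denominator $\langle12\rangle\langle13\rangle\langle23\rangle$, the coefficient of $\lambda_q$ in the bracket has numerator

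$$
m^2\langle12\rangle x_1y_1+\langle23\rangle y_3\big(\langle12\rangle y_2+\langle13\rangle y_3\big)
=m^2x_1\big(\langle12\rangle y_1-\langle23\rangle y_3\big)=m^4x_1x_2,
$$

where Eq. (17) has been used twice. Therefore

$$
\mathcal M=-\frac{g_s}{\sqrt2}\left[\lambda_q\frac{m^4x_1^3x_2}{\langle12\rangle\langle13\rangle\langle23\rangle}+\delta\,\frac{x_1^2y_3^2}{\langle12\rangle}\right]. \tag{18}
$$

The first term has the form familiar from maximally helicity-violating stress-tensor form factors [17]. Helicity amplitudes for universal couplings were also computed in Ref. [18].

Equation (17) and the Schouten identity give

$$
x_2=\frac{\langle23\rangle[31]x_1+\langle12\rangle y_1}{s+t},\qquad
y_3=\frac{\langle12\rangle[23]y_1-m^2[31]x_1}{s+t}.
$$

Substituting these into Eq. (18),

$$
\begin{aligned}
\mathcal M=-\frac{g_s}{\sqrt2\,(s+t)^2}\Big[\,&\frac{m^4[31](\lambda_qs+\lambda_gt)}{\langle12\rangle\langle13\rangle}\,x_1^4\\
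&+\frac{m^2\big(\lambda_qm^2(s+t)+2\delta\,tu\big)}{\langle13\rangle\langle23\rangle}\,x_1^3y_1
+\delta\,\langle12\rangle[23]^2\,x_1^2y_1^2\Big].
\end{aligned} \tag{19}
$$

Go to the mediator rest frame and choose the spin axis along $\vec p_1$. For a unit spinor $\xi=(z,w)$ we have, up to phases,

$$
x_1=z\sqrt{|s+t|/m},\qquad y_1=mw\sqrt{|s+t|/m},\qquad |\epsilon\cdot\epsilon^*|=m^2/2 .
$$

The normalised polarisation tensor is a spin-2 coherent state, so

$$
\frac{2}{m^2}\,\mathcal M=\sum_{j=-2}^{2}\binom{4}{2-j}^{1/2}z^{2+j}w^{2-j}\,\mathcal M_j .
$$

Read off the coefficients from Eq. (19) and use $|\langle ij\rangle|^2=|[ij]|^2=|2p_i\cdot p_j|$. This gives $|\mathcal M_j|^2=g_s^2W_j$ for $j=2,1,0$, and $\mathcal M_{-1}=\mathcal M_{-2}=0$.

These steps hold in every physical channel. By CP, the opposite gluon helicity gives the same result with $t\leftrightarrow u$. By parity, the other quark chirality gives the same sum. This proves Eq. (3).

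### A.2 Restriction on the partonic energy

Fix the incoming partons of a $Z$+jet event. Let $y$ be the jet rapidity in the partonic frame, and set $b=\hat s-m_Z^2$ and $E=b/(2\sqrt{\hat s})$. Then $p_T=E/\cosh y$, and $p_T>P$ means $|y|<y_P\equiv{\rm arccosh}(E/P)$.

Let $\zeta=1/(4\cosh^2y)$, which lies in $(0,1/4]$. After symmetrising under $y\to-y$, Eq. (7) gives

$$
\frac{d\hat\sigma_{q\bar q}}{dy}\propto1-2\zeta+\frac{2m_Z^2\hat s}{b^2},\qquad
\frac{d\hat\sigma_{qg}}{dy}\propto b^2+m_Z^4+\zeta\,(b^2+4m_Z^2b).
$$

At the energies considered, each varies by at most a factor of two over all $y$. For $P<P'<E$ it follows that

$$
\frac{\hat\sigma(p_T>P)}{\hat\sigma(p_T>P')}\le1+2\,\frac{y_P-y_{P'}}{y_{P'}}.
$$

The right-hand side decreases with $E$, since $y_P-y_{P'}$ decreases while $y_{P'}$ increases. At $\sqrt{\hat s}=3$ TeV, with $P=900$ GeV and $P'=1200$ GeV, we have $y_P=1.097$ and $y_{P'}=0.692$. The bound is then below 2.2.

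The ATLAS cut $|\eta|<2.4$ can only reduce the numerator. It leaves the denominator unchanged, because a jet with $p_T>1200$ GeV at 13 TeV has $|\eta|<{\rm arccosh}(6500/1200)<2.4$. Integrating over all parton momenta with $\sqrt{\hat s}>3$ TeV gives Eq. (13).
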